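\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NS}{NS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Special Canonical Curves and their Theta Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general canonical curve is determined by its unordered set of theta hyperplanes.
In genus $3$ this is known for every curve.
We prove it for every space sextic that arises from a del Pezzo surface of degree one.
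In fact, the quadric cone and any $75$ of the $120$ tritangents determine the curve.
We also show that every trigonal curve of genus $g\geq 40$ is determined by its scroll and its theta hyperplanes.
For large $g$, it suffices to know one hyperplane for each of any $2^g$ theta characteristics.
The proofs use the Hodge index theorem and bounds for spherical codes.
\end{abstract}

\maketitle

\section{Introduction}

We study the problem of recovering a canonical curve $C\subset\PP^{g-1}$ from the hyperplanes that are tangent to it wherever they meet it. Our curves are smooth, non-hyperelliptic, and defined over $\CC$. A hyperplane is a \emph{theta hyperplane} of $C$ if it cuts out a divisor of the form $2D$. The class of $D$ is then a theta characteristic, and we say that the hyperplane \emph{represents} it. Each of the $2^{g-1}(2^g-1)$ odd theta characteristics is represented by at least one hyperplane.

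For $g=4$ the curve is a \emph{space sextic}, and it lies on a unique quadric $Q$. The $120$ planes that represent odd theta characteristics are its \emph{tritangents}. If $Q$ is smooth, then there are no other theta planes. If $Q$ is a cone, then the tangent planes of $Q$ are theta planes as well. The sextics on cones form a divisor in the moduli space $\mathcal{M}_4$. They are the branch curves of the del Pezzo surfaces of degree one.

Kulkarni, Ren, Sayyary Namin and Sturmfels \cite{KRSS} used these surfaces to find a sextic with $120$ totally real tritangents. Their work on reality was continued in \cite{HKSS,Kummer}. In Problem 6 of \cite[\S 6]{KRSS} they turned to the inverse question of passing from the tritangents back to the curve.

That question goes back to Aronhold for plane quartics. In 2003, Caporaso and Sernesi \cite{CS1,CS2} proved that a general canonical curve is determined by its theta hyperplanes. Their proof is by degeneration, and it says nothing about any particular smooth curve. Lehavi \cite{Lehavi05} showed that \emph{every} smooth plane quartic is determined by its bitangents. In genus $4$, Lehavi \cite{Lehavi15} and Celik, Kulkarni, Ren and Sayyary Namin \cite{CKRS} gave algorithms that recover a generic sextic on a smooth quadric, and a generic sextic on a cone. The input of these algorithms includes the Steiner system, which records the differences of the theta characteristics.

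We know of no earlier theorem for $g\geq4$ that covers all curves in a divisor of $\mathcal{M}_g$ and uses no such labels. The difficulty is that two curves might have the same hyperplanes, matched by a bijection that has nothing to do with the groups of $2$-torsion points. Our first result rules this out on a cone.

\begin{theorem}\label{thm:cone}
Two distinct space sextics on the same quadric cone have at most $74$ tritangents in common. Every space sextic on a cone is determined, among all space sextics, by its set of theta planes.
\end{theorem}

Thus every del Pezzo surface of degree one is determined by the unlabeled arrangement of $120$ conics on the cone that are the images of its exceptional curves. This is the analogue in degree one of Lehavi's theorem, which concerns degree two.

The method extends to higher genus. The quadrics through a trigonal canonical curve of genus $g\geq5$ cut out a smooth rational normal surface scroll, the \emph{scroll} of the curve.

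\begin{theorem}\label{thm:trigonal}
Let $C\neq C'$ be trigonal canonical curves of genus $g\geq5$ with the same scroll. Let $n$ be the number of theta characteristics of $C$ that are represented by a theta hyperplane of $C'$. Then
\[
n\,<\,350\,g^{3/2}\cdot 2.935^{\,g},
\]
and $n<2^g$ if $g$ is sufficiently large. In particular, every trigonal curve of genus $g\geq40$ is determined by its scroll and its set of theta hyperplanes.
\end{theorem}

Neither theorem has a genericity hypothesis. The curves may have automorphisms or degenerate contact points, and they may be tangent to each other to any order. The theorems do not settle the problem for all canonical curves. In particular, we do not treat sextics on a smooth quadric, and we do not recover the cone from the $120$ tritangents alone.

The idea is to pass to the double cover branched along \emph{both} curves. Each common theta hyperplane splits there, and this gives a vector in a Euclidean space of dimension $5g+6$. These vectors are far from being parallel, so there cannot be many of them. Counting points by their angles goes back to Mumford \cite{Mum65}. It was combined with bounds for spherical codes by Helfgott and Venkatesh \cite{HV} for integral points, and by Chinburg and Stover \cite{ChSt} for negative curves on surfaces. In genus $4$ the angles alone do not suffice. There we couple the vectors with the two $E_8$ root systems of the two curves.

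Section 2 constructs the vectors. Theorem \ref{thm:cone} is proved in Section 3, and Theorem \ref{thm:trigonal} in Section 4. Section 5 draws consequences for real curves and for symmetries, and Section 6 lists open problems.

\section{Two Curves and One Double Cover}

Let $S$ be a Hirzebruch surface, with canonical class $K$. Fix two distinct smooth irreducible curves $C$ and $C'$ of genus $g$ in the same linear system $|L|$ on $S$. They are defined by sections $F$ and $F'$ of $L$. We write $(A\cdot B)_p$ for a local intersection number.

A \emph{contact curve} is a smooth rational curve $R\subset S$, different from $C$ and $C'$, on which $C+C'$ cuts out an even divisor. Since $R\simeq\PP^1$, we then have
\[
FF'|_R=\zeta^2 \qquad\text{for some } \zeta\in H^0(R,L|_R).
\]
We fix one such $\zeta$ for each $R$. Let $\kappa(R)$ be the number of points of $C\cap C'\cap R$ at which $R$ is transversal to $C$ or to $C'$.

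\begin{proposition}\label{prop:vectors}
Let $R_1,\ldots,R_k$ be distinct contact curves, with square roots $\zeta_1,\ldots,\zeta_k$. There are vectors $v_1,\ldots,v_k$ in a Euclidean space of dimension at most $L^2+2g$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $|v_i|^2\geq 2L\cdot R_i-R_i^2-2\kappa(R_i)$, with equality if $\kappa(R_i)=0$.
\item For $i\neq j$ we have
\[
\langle v_i,v_j\rangle\,=\,-\sum_{p\in R_i\cap R_j}\nu_p,\qquad\text{where}\quad |\nu_p|\leq (R_i\cdot R_j)_p .
\]
\item If $p\notin C\cup C'$, then $\nu_p=(R_i\cdot R_j)_p\cdot\zeta_i(p)/\zeta_j(p)$. If $p$ lies on exactly one of $C$ and $C'$, and $(R_i\cdot R_j)_p=2$, then $\nu_p=0$.
\end{enumerate}
\end{proposition}

The vectors come from the double cover $\pi\colon Y\to S$ with equation $z^2=FF'$. The surface $Y$ is normal. If $C$ and $C'$ meet at $p$ with multiplicity $m=m_p$, then $Y$ has a singularity of type $A_{2m-1}$ over $p$. There are no other singularities.

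We use Mumford's intersection pairing for curves on a normal surface \cite{Mum61}. It is defined by pulling back to the minimal resolution $\widetilde Y$ so that the result is orthogonal to all exceptional curves. For two distinct irreducible curves it is a sum of non-negative rational local terms. These have their usual values when one of the curves is Cartier. The following lemma computes the terms that we need.

\begin{lemma}\label{lem:local}
On the surface $\xi\eta=t^{2m}$, let $D_1\neq D_2$ be curve germs through the origin, parametrized by $\xi=\xi_i(t)$ and $\eta=\eta_i(t)$. Put $e_i=\ord\xi_i$, so that $0<e_i<2m$. Then
\[
(D_1\cdot D_2)_0\,=\,\ord(\xi_1-\xi_2)-\frac{e_1e_2}{2m}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the line $\xi=t=0$. Along $\Lambda$, the function $t$ has order $1$ and $\xi$ has order $2m$. The divisor of $\xi$ is $2m\Lambda$, so $(\Lambda\cdot D_2)_0=e_2/2m$. The divisor of $\xi-\xi_1(t)$ is $D_1+e_1\Lambda$. Now restrict this function to $D_2$.
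\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vectors}]
The preimage of $R_i$ is the union of the curves $R_i^{\pm}=\{z=\pm\zeta_i\}$. Put $a_i=R_i^+-R_i^-$. The vector $v_i$ will be the class of $a_i$, corrected at the singular points of $Y$.

\smallskip
\emph{Step 1: The global part.}
The singularities of $Y$ are rational double points, so the invariants of $\widetilde Y$ are given by the formulas for a double cover \cite[V.22]{BHPV}:
\[
p_g=h^0(K+L)=g,\qquad q=h^1(-L)=0,\qquad K_{\widetilde Y}^2=2(K+L)^2=2(4g+4-L^2).
\]
Here we used $K^2=8$ and the adjunction formula for $C$. Noether's formula gives
\[
h^{1,1}(\widetilde Y)\,=\,10(1+g)-K_{\widetilde Y}^2\,=\,2L^2+2g+2 .
\]
Let $W\subset\NS(\widetilde Y)\otimes\RR$ be the orthogonal complement of the exceptional curves and of the pull-back of $\NS(S)$. By the Hodge index theorem, $W$ is negative definite. Since $\sum_p m_p=L^2$, we get
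\begin{equation}\label{eq:dimW}
\dim W\,\leq\,2L^2+2g-\sum_{p\in C\cap C'}(2m_p-1)\,=\,L^2+2g-\sum_{p\in C\cap C'}(m_p-1).
\end{equation}
We make $W$ Euclidean by taking $-\frac12$ times the intersection form. The pull-back of $a_i$ lies in $W$, by the projection formula.

For $i\neq j$ and $p\in R_i\cap R_j$, put $I_p=(R_i\cdot R_j)_p$. In what follows, a subscript $p$ on $Y$ means the sum over the points above $p$. The projection formula gives $(R_i^+\cdot R_j^+)_p+(R_i^+\cdot R_j^-)_p=I_p$. Hence the number
\[
\mu_p\,=\,(R_i^+\cdot R_j^+)_p-(R_i^+\cdot R_j^-)_p
\]
satisfies $|\mu_p|\leq I_p$. Using the involution $z\mapsto -z$, we find
\begin{equation}\label{eq:global}
-\tfrac12\,a_i\cdot a_j=-\sum_p\mu_p,\qquad\quad -\tfrac12\,a_i^2=2R_i^+\cdot R_i^- -R_i^2 .
\end{equation}

\smallskip
\emph{Step 2: Points outside $C\cap C'$.}
At such a point we set $\nu_p=\mu_p$. If $p\notin C\cup C'$, then $\pi$ is \'etale over $p$, and $R_i^+$ meets exactly one of $R_j^\pm$ there. This gives the first formula in (c). Suppose that $p$ lies on exactly one of $C$ and $C'$. Then there is a single smooth point of $Y$ over $p$, and $R_i^+$ meets both $R_j^+$ and $R_j^-$ at it. If $I_p=2$, both intersection numbers equal $1$, so $\mu_p=0$. This proves (c).

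Since $R_i^+$ maps isomorphically onto $R_i$, at a smooth point of $Y$ we also have
\begin{equation}\label{eq:smoothself}
2(R_i^+\cdot R_i^-)_p\,=\,2\ord_p\zeta_i\,=\,\bigl(R_i\cdot(C+C')\bigr)_p .
\end{equation}

\smallskip
\emph{Step 3: Points of $C\cap C'$.}
Fix $p\in C\cap C'$ and put $m=m_p$. Choose a local function $t$ whose level curve through $p$ is smooth and transversal to $C$, $C'$ and all the $R_i$. After rescaling $t$, there are local analytic coordinates $(w,t)$ in which $C$ and $C'$ are $w=\pm t^m$. After multiplying $z$ by a unit, $Y$ is given by $\xi\eta=t^{2m}$, where $\xi=w+z$ and $\eta=w-z$.

A curve $R_i$ through $p$ is a graph $w=\varphi_i(t)$. Put
\[
c_i\,=\,\min(m,\ord\varphi_i)\,=\,\min\bigl((R_i\cdot C)_p,\,(R_i\cdot C')_p\bigr).
\]
On each lift of $R_i$ we have $\xi+\eta=2\varphi_i$ and $\xi\eta=t^{2m}$. So $\xi$ has order $c_i$ on one lift, which we call $D_i$, and order $2m-c_i$ on the other lift $\overline D_i$. When $c_i=m$ we choose $D_i$ arbitrarily. Put $\varepsilon_i=1$ if $D_i=R_i^+$, and $\varepsilon_i=-1$ otherwise. Lemma \ref{lem:local} gives
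\begin{equation}\label{eq:singself}
2(R_i^+\cdot R_i^-)_p\,=\,\bigl(R_i\cdot(C+C')\bigr)_p-\Bigl(2c_i-\frac{c_i^2}{m}\Bigr).
\end{equation}

We now restore the last term. Equip $\RR^m$ with the positive definite form $2\sum x_l^2-\frac1m(\sum x_l)^2$. Let $u_c$ be the sum of the first $c$ standard basis vectors. Then
\[
\langle u_c,u_d\rangle\,=\,2\min(c,d)-\frac{cd}{m}.
\]
Let $U_p$ be the span of $u_2,\ldots,u_m$. It has dimension $m-1$. Define $u_{i,p}=\varepsilon_iu_{c_i}\in U_p$ if $p\in R_i$ and $c_i\geq2$, and $u_{i,p}=0$ otherwise. Finally, set
\[
v_i\,=\,\bigl(a_i,\,(u_{i,p})_p\bigr)\ \in\ W\oplus\bigoplus_{p\in C\cap C'}U_p .
\]
By \eqref{eq:dimW}, this orthogonal sum has dimension at most $L^2+2g$.

\smallskip
\emph{Step 4: Lengths and inner products.}
Add up \eqref{eq:smoothself} and \eqref{eq:singself}, and use \eqref{eq:global}. At a point with $c_i\geq2$, the last term of \eqref{eq:singself} is cancelled by $|u_{i,p}|^2$. There are $\kappa(R_i)$ points with $c_i=1$, and at each of them the loss is less than $2$. This proves (a).

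For $p\in C\cap C'\cap R_i\cap R_j$ we put $\nu_p=\mu_p-\langle u_{i,p},u_{j,p}\rangle$. Then the formula in (b) holds, and it remains to show $|\nu_p|\leq I_p$. If $c_i=1$ or $c_j=1$, then $\nu_p=\mu_p$ and we are done. So let $c_i,c_j\geq2$. Note that $I_p=\ord(\varphi_i-\varphi_j)\geq\min(c_i,c_j)$.

Suppose first that $c_i+c_j<2m$. Then $c_i<2m-c_j$, and Lemma \ref{lem:local} gives $(D_i\cdot\overline D_j)_p=c_ic_j/2m$. Therefore
\[
\mu_p=\varepsilon_i\varepsilon_j\Bigl(I_p-\frac{c_ic_j}{m}\Bigr)
\qquad\text{and}\qquad
\nu_p=\varepsilon_i\varepsilon_j\bigl(I_p-2\min(c_i,c_j)\bigr).
\]
Hence $|\nu_p|\leq I_p$. In the remaining case we have $c_i=c_j=m$. By Lemma \ref{lem:local}, both $(R_i^+\cdot R_j^\pm)_p$ are at least $m/2$, so $|\mu_p|\leq I_p-m$. Since $|\langle u_{i,p},u_{j,p}\rangle|=m$, we again get $|\nu_p|\leq I_p$.
\end{proof}

\section{Sextics on a Cone}

Let $Q\subset\PP^3$ be a quadric cone. We identify it with the weighted projective plane $\PP(1,1,2)$, with coordinates $(t_0:t_1:x)$. A smooth space sextic $C\subset Q$ misses the vertex, so it has an equation
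\[
F\,=\,x^3+f_2\,x^2+f_4\,x+f_6\,=\,0,
\]
where $f_d$ is a binary form of degree $d$ in $t_0,t_1$.

A plane through the vertex meets $Q$ in two rulings, and each ruling meets $C$ in three points. Such a plane is a theta plane only if the two rulings coincide. It is then tangent to $Q$, and it represents the even theta characteristic cut out by the rulings. Every other plane meets $Q$ in a smooth conic $x=q(t_0,t_1)$. It is a tritangent exactly when $F$ restricts to the square of a binary cubic on that conic.

We recall the root system attached to $C$; see \cite[\S 8]{Dolgachev} or \cite[\S 2]{KRSS}. The surface $X\colon y^2=F$ is a del Pezzo surface of degree one. The orthogonal complement of $K_X$ in $\mathrm{Pic}(X)$ is the lattice $E_8$, with negative definite form. Let $R_i$ be a tritangent conic, with $F|_{R_i}=s_i^2$. It lifts to the two exceptional curves $E_i^\pm=\{y=\pm s_i\}$, and $\rho_i=\frac12(E_i^+-E_i^-)$ is a root. We reverse the sign of the form, so that $\rho_i\in\RR^8$ and $|\rho_i|^2=2$.

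Two such conics $R_i\neq R_j$ meet in two points $p$ and $\tilde p$, which may coincide. As in \eqref{eq:global},
\[
\langle\rho_i,\rho_j\rangle\,=\,-\tfrac12\bigl(E_i^+\cdot E_j^+-E_i^+\cdot E_j^-\bigr).
\]
Suppose that $p$ lies on $C$. Both conics are tangent to $C$ at $p$, so $p=\tilde p$. The argument in Step 2 above then shows that the right hand side is zero. Thus
\begin{equation}\label{eq:roots}
\langle\rho_i,\rho_j\rangle=
\begin{cases}
-\frac12\bigl(e(p)+e(\tilde p)\bigr)&\text{if } p,\tilde p\notin C,\\[2pt]
\ 0&\text{otherwise,}
\end{cases}
\end{equation}
where $e=s_i/s_j$. The values $e(p)$ and $e(\tilde p)$ are $\pm1$.

Now let $C'\colon F'=0$ be a second sextic on $Q$, and let $R_1,\ldots,R_k$ be the conics cut out by the common tritangents. Write $F|_{R_i}=s_i^2$ and $F'|_{R_i}=s_i'^{\,2}$. We obtain roots $\rho_i$ from $C$ and roots $\rho_i'$ from $C'$. We assume no relation between these two systems of roots.

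We apply Proposition \ref{prop:vectors} on the minimal resolution $S$ of the cone, with $\zeta_i=s_is_i'$. Here $g=4$, $L^2=18$, $L\cdot R_i=6$ and $R_i^2=2$. Moreover $\kappa(R_i)=0$, because $R_i$ is nowhere transversal to $C$ or $C'$. We obtain vectors
\[
v_1,\ldots,v_k\in\RR^{26}\qquad\text{with}\qquad |v_i|^2=10 .
\]
The next lemma ties the three systems of vectors together.

\begin{lemma}\label{lem:coupling}
For $i\neq j$, put $\gamma_{ij}=\langle\rho_i,\rho_j\rangle$ and $\gamma'_{ij}=\langle\rho_i',\rho_j'\rangle$. These numbers lie in $\{-1,0,1\}$, and $|\langle v_i,v_j\rangle|\leq2$. Unless $\gamma_{ij}=\gamma'_{ij}=0$, we have
\[
\langle v_i,v_j\rangle\,=\,-2\,\gamma_{ij}\,\gamma'_{ij}.
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:roots} and Proposition \ref{prop:vectors}(b). Suppose that neither $p$ nor $\tilde p$ lies on $C\cup C'$. With $e'=s_i'/s_j'$, Proposition \ref{prop:vectors}(c) gives
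\[
\langle v_i,v_j\rangle\,=\,-e(p)e'(p)-e(\tilde p)e'(\tilde p).
\]
If $\gamma_{ij}\neq0$, then $e(p)=e(\tilde p)=-\gamma_{ij}$, and this expression equals $-2\gamma_{ij}\gamma'_{ij}$. The case $\gamma'_{ij}\neq0$ is symmetric.

Otherwise $p=\tilde p$ lies on $C\cup C'$. If it lies on both curves, then $\gamma_{ij}=\gamma'_{ij}=0$ and there is nothing to prove. If it lies on only one, then $\gamma_{ij}\gamma'_{ij}=0$ by \eqref{eq:roots}, and $\langle v_i,v_j\rangle=0$ by Proposition \ref{prop:vectors}(c).
\end{proof}

We also need Welch's inequality \cite{Welch}. For any vectors $x_1,\ldots,x_k\in\RR^r$,
\begin{equation}\label{eq:welch}
\sum_{i,j}\langle x_i,x_j\rangle^2\ \geq\ \frac1r\Bigl(\sum_i|x_i|^2\Bigr)^2 .
\end{equation}
This is the Cauchy--Schwarz inequality for the nonzero eigenvalues of the Gram matrix.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We count ordered pairs $(i,j)$ with $i\neq j$. Let $A$ be the number of pairs with $\gamma_{ij}\neq0$, and $A'$ the number with $\gamma'_{ij}\neq0$. Let $B$ be the number for which both are nonzero, and $O$ the number for which both are zero. Then
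\[
O\,=\,k(k-1)-A-A'+B .
\]

First, we apply \eqref{eq:welch} to the roots $\rho_i$ in $\RR^8$. This gives $4k+A\geq k^2/2$, and the same holds for $A'$. Hence
\begin{equation}\label{eq:first}
O\,\leq\,7k+B .
\end{equation}

Second, we consider the tensor
\[
\tau\,=\,\sum_{i=1}^k v_i\otimes\rho_i\otimes\rho_i'\ \in\ \RR^{26}\otimes\RR^8\otimes\RR^8 .
\]
Each summand has squared length $10\cdot2\cdot2$. By Lemma \ref{lem:coupling}, the inner product of two distinct summands is $-2\gamma_{ij}^2\gamma_{ij}'^{\,2}$. So $0\leq|\tau|^2=40k-2B$, and therefore
\begin{equation}\label{eq:second}
B\,\leq\,20k .
\end{equation}

Third, we apply \eqref{eq:welch} to the vectors $v_i$ in $\RR^{26}$. By Lemma \ref{lem:coupling}, only the pairs counted by $B$ and $O$ contribute off the diagonal, and each contributes at most $4$. With \eqref{eq:first} and \eqref{eq:second} we obtain
\[
\frac{100\,k^2}{26}\ \leq\ 100k+4(B+O)\ \leq\ 100k+4\cdot47k\ =\ 288k .
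\]
Thus $k\leq74.88$. This proves the first assertion.

For the second assertion, let $C\subset Q$, and let $C'$ be any space sextic with the same set of theta planes. This set is infinite, so the quadric $Q'$ of $C'$ is a cone. All but finitely many tangent planes of $Q$ are tangent to $Q'$. The two dual conics therefore coincide, and $Q=Q'$. The $120$ theta planes that miss the vertex are then common tritangents. Hence $C=C'$.
\end{proof}

\begin{example}\label{ex:three}
Distinct sextics on $Q$ can share tritangents. Let $x=q_1$, $x=q_2$ and $x=q_3$ be any three tritangent conics of $C$. For small $\lambda\neq0$, the equation
\[
F+\lambda\,(x-q_1)(x-q_2)(x-q_3)\,=\,0
\]
defines a different smooth sextic. It cuts out the same divisors as $C$ on these three conics.
\end{example}

\section{Trigonal Curves}

Let $C\subset\PP^{g-1}$ be a trigonal canonical curve of genus $g\geq5$, and let $S$ be its scroll. We recall the standard facts from \cite{Schreyer}. The surface $S$ is a Hirzebruch surface, and its rulings cut out the trigonal pencil. The hyperplane class $H$ and the class $f$ of a ruling satisfy $H^2=g-2$, $H\cdot f=1$ and $f^2=0$. The class of $C$ is
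\[
L\,=\,3H-(g-4)f,\qquad\text{so that}\qquad L^2=3g+6\quad\text{and}\quad L\cdot H=2g-2 .
\]
Proposition \ref{prop:vectors} therefore yields vectors in dimension $5g+6$. This dimension is linear in $g$, whereas the number of theta characteristics is $4^g$.

Let $M(r)$ be the largest number of unit vectors in $\RR^r$ whose pairwise inner products have absolute value at most $1/3$.

\begin{proposition}\label{prop:code}
In the situation of Theorem \ref{thm:trigonal}, we have $\,n\leq1+\frac g2\,M(5g+6)$.
\end{proposition}

\begin{proof}
For each of the $n$ theta characteristics, choose one common theta hyperplane that represents it. This hyperplane meets $S$ in a divisor
\[
R+\sum_{t\in\PP^1}n_tf_t ,
\]
where $R$ is a section of $S\to\PP^1$ and $f_t$ is the ruling over $t$. Put $l=\sum n_t$, and let $p_t$ be the point $R\cap f_t$.

The hyperplane cuts out an even divisor on $C$. Its push-forward to $\PP^1$ has coefficient $(R\cdot C)_{p_t}+3n_t$ at $t$. The same applies to $C'$, so
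\begin{equation}\label{eq:parity}
(R\cdot C)_{p_t}\,\equiv\,n_t\,\equiv\,(R\cdot C')_{p_t}\pmod 2 .
\end{equation}
It follows that $R$ is a contact curve. If $R$ meets $C$ or $C'$ transversally at $p_t$, then $n_t$ is odd. Hence $\kappa(R)\leq l$.

Distinct theta characteristics give distinct sections $R$. Indeed, suppose that two hyperplanes give the same $R$, with multiplicities $n_t$ and $\tilde n_t$. These have the same sum, and $n_t\equiv\tilde n_t$ modulo $2$ by \eqref{eq:parity}. The two half-canonical divisors differ by the restriction to $C$ of $\sum\frac12(n_t-\tilde n_t)f_t$. This divisor is linearly equivalent to zero.

We have $R^2=g-2-2l$ and $L\cdot R=2g-2-3l$. By Proposition \ref{prop:vectors}(a), the vector $v$ attached to $R$ satisfies
\[
|v|^2\ \geq\ 2(2g-2-3l)-(g-2-2l)-2l\ =\ 3R^2+4 .
\]
At most one section of $S$ has negative self-intersection. We sort the other sections by the value of $l$. There are at most $g/2$ such values. Two sections $R_i\neq R_j$ with the same $l$ are linearly equivalent. Proposition \ref{prop:vectors}(b) then gives
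\[
|\langle v_i,v_j\rangle|\ \leq\ R_i\cdot R_j\ =\ R_i^2\ <\ \tfrac13\,|v_i|\,|v_j| .
\]
So each value of $l$ accounts for at most $M(5g+6)$ sections.
\end{proof}

The following explicit estimate uses the method of Sidelnikov \cite{Sidelnikov}. We include the proof in order to have the constants.

\begin{lemma}\label{lem:sidelnikov}
Let $r\geq2$ and $t\geq1$ be integers with $14t+8\geq r$. Then
\[
M(r)\ \leq\ 128\,\sqrt t\cdot 8^{\,t}\,(8/7)^{r/2}.
\]
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_N$ be unit vectors as in the definition of $M(r)$. For $d\geq0$ put
\[
\sigma_d=\sum_{i,j}\langle x_i,x_j\rangle^{2d}\qquad\text{and}\qquad P_d(y)=\sum_i\langle x_i,y\rangle^{2d}.
\]
We use the inner product $(P,P')=P(\partial)P'$ on forms of a given degree. Then $\|P_d\|^2=(2d)!\,\sigma_d$, and the Laplacian $\Delta$ is adjoint to multiplication by $|y|^2$.

Forms of degree $2d$ are spanned by the products $|y|^{2d-j}h$, where $h$ is harmonic of even degree $j$. On such a product, the operator $P\mapsto\Delta(|y|^2P)$ has the eigenvalue $(2d+2-j)(2d+r+j)$. This is largest for $j=0$. Hence $\|\Delta P\|^2\leq(2d+2)(2d+r)\|P\|^2$ for every form $P$ of degree $2d+2$. Since $\Delta P_{d+1}=(2d+2)(2d+1)P_d$, we obtain
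\begin{equation}\label{eq:moments}
\sigma_{d+1}\ \geq\ \frac{2d+1}{2d+r}\,\sigma_d .
\end{equation}

For $d=t$, our hypothesis gives $\sigma_{t+1}\geq\sigma_t/8$. The bound on the inner products gives $\sigma_{t+1}-N\leq(\sigma_t-N)/9$. Together these imply $\sigma_t\leq64N$. We now iterate \eqref{eq:moments}, starting from $\sigma_0=N^2$:
\[
N\ \leq\ 64\prod_{d=0}^{t-1}\frac{2d+r}{2d+1}\ =\ 64\,\binom{r/2+t-1}{t}\,4^t\,\binom{2t}{t}^{-1}.
\]
The first binomial coefficient is the coefficient of $u^t$ in $(1-u)^{-r/2}$. Setting $u=1/8$ shows that it is at most $8^t(8/7)^{r/2}$. Finally, $\binom{2t}{t}\geq4^t/(2\sqrt t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trigonal}]
We apply Lemma \ref{lem:sidelnikov} with $r=5g+6$ and $t=\lceil(5g-2)/14\rceil$. Then $t\leq(5g+11)/14$ and $t\leq g/2$. We have
\[
128\cdot8^{11/14}\cdot(8/7)^3<980\qquad\text{and}\qquad 8^{5/14}\cdot(8/7)^{5/2}<2.935 .
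\]
Hence $M(5g+6)<980\sqrt{g/2}\cdot2.935^{\,g}$. Proposition \ref{prop:code} gives the first bound.

The quotient of that bound by $4^g$ decreases for $g\geq5$, and it is less than $0.4$ at $g=40$. So for $g\geq40$ we have $n<2^{g-1}(2^g-1)$. Some odd theta characteristic of $C$ is then represented by no theta hyperplane of $C'$. This proves the last assertion.

For the second bound we use the theorem of Kabatiansky and Levenshtein \cite{KL}. Fix $0<\phi<\pi/2$, and put $a=(1+\sin\phi)/(2\sin\phi)$ and $b=a-1$. The theorem states that a set of unit vectors in $\RR^r$ with pairwise angles at least $\phi$ has at most
\[
\exp\bigl(r\,(a\log a-b\log b+o(1))\bigr)
\]
elements as $r\to\infty$. For $\cos\phi=1/3$ we have $a\log a-b\log b<0.137$. Since $5\cdot0.137<\log2$, Proposition \ref{prop:code} gives $n<2^g$ for large $g$.
\end{proof}

The exponential saving in Theorem \ref{thm:trigonal} fails for canonical curves on other surfaces.

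\begin{example}\label{ex:bielliptic}
Let $E\subset\PP^{g-2}$ be an elliptic normal curve, and let $q$ be a quadric that cuts out $2g-2$ distinct points on $E$. For $\lambda\neq0$, the equation $y^2=\lambda q$ defines a canonical curve $C_\lambda$ on the cone over $E$. It is a double cover of $E$, branched at these points.

Choose $g-3$ of the branch points, with sum $D_0$. There is a point $p\in E$ such that $D_0+2p$ is a hyperplane section of $E$. The cone over this hyperplane is a theta hyperplane of every $C_\lambda$. Different choices of $D_0$ give different theta characteristics. Indeed, a function whose divisor is invariant under the involution $y\mapsto-y$ is even or odd, so its orders at all ramification points have the same parity. Thus any two of the curves $C_\lambda$ share hyperplanes for at least $\binom{2g-2}{g-3}$ theta characteristics. This number has the order of $4^g/\sqrt g$.
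\end{example}

\section{Reality and Symmetry}

A real space sextic with five ovals has $120$ real tritangents. On a real cone, Theorem \ref{thm:cone} gives a converse in which the curve is not assumed to be real.

\begin{corollary}\label{cor:real}
Let $C$ be a complex space sextic on a quadric cone defined over $\RR$. If at least $75$ tritangents of $C$ are real, then $C$ is real, it has five ovals, and all $120$ tritangents are real.
\end{corollary}

\begin{proof}
The complex conjugate curve lies on the same cone and shares the real tritangents with $C$. By Theorem \ref{thm:cone}, it equals $C$. A real tritangent gives a real divisor of degree $3$, so $C$ has a real point. By \cite[Proposition 5.1]{GH}, a curve of genus $4$ with $s\geq1$ ovals has at most $2^{s+2}$ real odd theta characteristics, and it has exactly $120$ when $s=5$. Since $s\leq5$ and $75>64$, we have $s=5$.
\end{proof}

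The same reasoning applies to any automorphism of $\CC$ and to any projective transformation.

\begin{corollary}\label{cor:symmetry}
Let $C$ be a space sextic on a cone $S$, or a trigonal canonical curve of genus $g\geq40$ with scroll $S$.
\begin{enumerate}[label={\rm(\alph*)}]
\item A projective transformation that preserves $S$ and the set of theta hyperplanes of $C$ also preserves $C$.
\item If $S$ and the set of theta hyperplanes are defined over a subfield $\Bbbk\subset\CC$, then so is $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\sigma$ be the transformation in (a), or any element of $\mathrm{Aut}(\CC/\Bbbk)$ in (b). The curve $\sigma(C)$ lies on $S$ and has the same theta hyperplanes as $C$. By Theorems \ref{thm:cone} and \ref{thm:trigonal}, we have $\sigma(C)=C$.
\end{proof}

\section{What Remains?}

We have shown that unlabeled theta hyperplanes determine every sextic on a cone, and every trigonal curve of large genus on a given scroll. Whether they determine every canonical curve remains open for all $g\geq4$. The following problems seem to be the next steps.

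\begin{enumerate}[leftmargin=*]
\setlength\itemsep{1mm}
\item Is a sextic on a smooth quadric determined by the quadric and its tritangents? Common tritangent conics still give vectors in $\RR^{26}$ with $|\cos|\leq1/5$. That alone does not suffice, since $\RR^{23}$ contains $276$ equiangular lines with this angle. What replaces the two root systems in the tensor $\tau$?
\item Can the cone be recovered from the $120$ tritangents alone? Can the scroll of a trigonal curve be recovered from its theta hyperplanes?
\item Find the largest number of tritangents shared by two sextics on a cone. By Example \ref{ex:three} and Theorem \ref{thm:cone}, it lies between $3$ and $74$.
\item Extend the last assertion of Theorem \ref{thm:trigonal} to $5\leq g\leq39$, and to plane quintics on the Veronese surface. Is the true bound for $n$ polynomial in $g$?
\item Our proofs do not produce equations. Design an algorithm that computes the sextic from any $75$ of its tritangent conics, without the Steiner system.
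\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact Complex Surfaces}, second edition, Springer, 2004.

\bibitem{CS1}
L.~Caporaso and E.~Sernesi,
Recovering plane curves from their bitangents,
\emph{J. Algebraic Geom.} 12 (2003), 225--244.

\bibitem{CS2}
L.~Caporaso and E.~Sernesi,
Characterizing curves by their odd theta-characteristics,
\emph{J. Reine Angew. Math.} 562 (2003), 101--135.

\bibitem{CKRS}
T.~O.~Celik, A.~Kulkarni, Y.~Ren and M.~Sayyary Namin,
Tritangents and their space sextics,
\emph{J. Algebra} 538 (2019), 290--311.

\bibitem{ChSt}
T.~Chinburg and M.~Stover,
Negative curves of small genus on surfaces, arXiv:1105.1154.

\bibitem{Dolgachev}
I.~Dolgachev,
\emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{GH}
B.~Gross and J.~Harris,
Real algebraic curves,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 157--182.

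\bibitem{HKSS}
J.~Hauenstein, A.~Kulkarni, E.~Sert\"oz and S.~Sherman,
Certifying reality of projections, arXiv:1804.02707.

\bibitem{HV}
H.~Helfgott and A.~Venkatesh,
Integral points on elliptic curves and $3$-torsion in class groups,
\emph{J. Amer. Math. Soc.} 19 (2006), 527--550.

\bibitem{KL}
G.~Kabatiansky and V.~Levenshtein,
Bounds for packings on a sphere and in space,
\emph{Problems Inform. Transmission} 14 (1978), 1--17.

\bibitem{KRSS}
A.~Kulkarni, Y.~Ren, M.~Sayyary Namin and B.~Sturmfels,
Real space sextics and their tritangents,
\emph{Proceedings of ISSAC 2018}, arXiv:1712.06274.

\bibitem{Kummer}
M.~Kummer,
Totally real theta characteristics,
\emph{Ann. Mat. Pura Appl.} 198 (2019), 2141--2150.

\bibitem{Lehavi05}
D.~Lehavi,
Any smooth plane quartic can be reconstructed from its bitangents,
\emph{Israel J. Math.} 146 (2005), 371--379.

\bibitem{Lehavi15}
D.~Lehavi,
Effective reconstruction of generic genus $4$ curves from their theta hyperplanes,
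\emph{Int. Math. Res. Not.} (2015), no.~19, 9472--9485.

\bibitem{Mum61}
D.~Mumford,
The topology of normal singularities of an algebraic surface and a criterion for simplicity,
\emph{Publ. Math. IH\'ES} 9 (1961), 5--22.

\bibitem{Mum65}
D.~Mumford,
A remark on Mordell's conjecture,
\emph{Amer. J. Math.} 87 (1965), 1007--1016.

\bibitem{Schreyer}
F.-O.~Schreyer,
Syzygies of canonical curves and special linear series,
\emph{Math. Ann.} 275 (1986), 105--137.

\bibitem{Sidelnikov}
V.~Sidelnikov,
New bounds for densest packing of spheres in $n$-dimensional Euclidean space,
\emph{Math. USSR-Sb.} 24 (1974), 147--157.

\bibitem{Welch}
L.~Welch,
Lower bounds on the maximum cross correlation of signals,
\emph{IEEE Trans. Inform. Theory} 20 (1974), 397--399.

\end{thebibliography}

\end{document}
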